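\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Ima{\operatorname{Im}}

\begin{document}
\title{Linearly distributed values of meromorphic functions
and Montel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergweiler and Eremenko showed that a meromorphic function which takes
three values only on the real line either maps this line into a circle
or belongs to an explicit elementary family. We give a short proof
based on Montel's theorem and Harnack's inequality, with no
Nevanlinna theory. The version for four values, which has no
exceptions and applies to Julia sets, follows in a few lines.
\end{abstract}

A rational function with only real zeros and poles is a constant
multiple of a real function, so its values on the real line lie on one
circle. (Circles are taken in the Riemann sphere.) For functions
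meromorphic in $\C$, Bergweiler and Eremenko \cite{BE} found the
following counterpart.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Suppose that $f$ is meromorphic in $\C$, and that
$f^{-1}(a)\subset\R$ for three distinct points $a$ of the Riemann
sphere. Then either $f(\R)$ lies on a circle, or
\begin{equation}\label{form}
f(z)=L\left(\frac{1-e^{i(c_1z-b_1)}}{1-e^{i(c_2z-b_2)}}\right)
\end{equation}
for some M\"obius transformation $L$ and some real $b_1,b_2,c_1,c_2$.}
\vspace{.1in}

\noindent
{\bf Corollary.} {\em If $f$ is non-constant and $f^{-1}(a)\subset\R$
for four distinct points $a$, then $f(\R)$ lies on a circle, and this
circle contains at least two of the four points.}
\vspace{.1in}

The last clause is not stated in \cite{BE}. Their example
$f(z)=e^{iz}$, with the values $0,\infty$ and two values of modulus
one, shows that ``two'' cannot be improved.

Earlier, Edrei \cite{E} had proved that a function as in Theorem~1 has
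order at most one if one of the three values is deficient. The proof in
\cite{BE}, which is the only one we know of, also proceeds by bounding
the order of $f$. It uses Nevanlinna's first main theorem, the second
main theorem for the Tsuji characteristic in a half-plane, and an
inequality between the proximity functions of the two theories
\cite{GO}. The Corollary is then obtained from (\ref{form}) by Hadamard
factorization and a study of cases.

The purpose of this note is to give a simpler proof. We bound $\log|f|$
pointwise off the real line, and apply this bound to the Taylor
coefficients of one entire function. The deepest tool is Montel's
theorem: {\em every sequence of holomorphic functions omitting $0$ and
$1$ in a disc has a subsequence which converges locally uniformly to a
holomorphic function or to $\infty$.}

The motivation of \cite{BE} was the next result, due to Eremenko and
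van Strien \cite{ES}. It extends a theorem of Fatou \cite[no.~56]{F},
who assumed that a piece of the Julia set is itself a smooth curve.
Here a smooth curve is a Jordan arc or Jordan curve with a tangent at
each of its points.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $J$ be the Julia set of a rational function
of degree at least two. If some non-empty relatively open subset of $J$
lies on a smooth curve, then $J$ lies on a circle.}
\vspace{.1in}

We recall at the end how this follows from the Corollary; that
deduction is taken from \cite{BE}. So are the comparison of $f$ with
its reflection and the elimination which produces (\ref{form}). What is
different here is the route to Lemma~2 below, and the proof of the
Corollary.

The ingredients are classical. Lemma~1 is a weak form of Schottky's
theorem. Ahlfors' version \cite{A} gives it with exponent $1$ in place
of $3/2$, but any exponent below $2$ will do, and this leaves room for
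a soft proof. Combining Montel's theorem with conformal invariance is
the method of Lehto and Virtanen \cite{LV}, recently applied to
functions omitting three values by Eremenko, Kulikov and Sodin
\cite{EKS}; for Schottky's theorem viewed as a Harnack inequality, see
\cite{C}. The estimate of sine coefficients in Lemma~2 is a standard
way to prove Phragm\'en--Lindel\"of theorems in a half-plane.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em If $f$ is holomorphic and omits $0$ and $1$ in the
upper half-plane $H$, then there is a constant $C$ such that
$$\bigl|\log|f(re^{i\theta})|\bigr|\leq
C\left(\frac{r}{\sin\theta}\right)^{3/2},
\qquad r\geq 1,\quad 0<\theta<\pi.$$}

{\em Proof of Lemma 1.} Consider all holomorphic functions $F$ omitting
$0$ and $1$ in the unit disc. By Montel's theorem, a sequence of them
which tends to $\infty$ at the origin does so uniformly for
$|w|\leq 3/4$. Hence there is an absolute constant $M>0$ such that
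$\log|F(0)|>M$ implies $\log|F(w)|>0$ for $|w|\leq 3/4$. In that case
Harnack's inequality gives
\begin{equation}\label{harnack}
\log|F(0)|\leq\frac{3/4+1/2}{3/4-1/2}\,\log|F(w)|=5\log|F(w)|,
\qquad |w|\leq 1/2.
\end{equation}

Put $h=\max\{M,\log|f|\}$, and give $H$ the hyperbolic metric
$|dz|/\Ima z$. If the distance between $z$ and $z'$ is at most
$\log 3$, then
$$h(z)\leq 5h(z').$$
This is trivial if $h(z)=M$. Otherwise it follows from (\ref{harnack})
with $F=f\circ\varphi$, where $\varphi$ maps the unit disc conformally
onto $H$ and $\varphi(0)=z$, because the disc $|w|\leq 1/2$ has
hyperbolic radius $\log 3$.

Now let $z=re^{i\theta}$, $r\geq 1$. Its distance $d$ from $i$
satisfies
$$e^d\leq 2\cosh d=\frac{1+r^2}{r\sin\theta}\leq\frac{2r}{\sin\theta}.$$
We can go from $i$ to $z$ in at most $1+d/\log 3$ steps of length at
most $\log 3$. Since $5<3^{3/2}$,
$$\log|f(z)|\leq 5^{1+d/\log 3}\,h(i)\leq 5h(i)\,e^{3d/2}
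\leq 5h(i)\left(\frac{2r}{\sin\theta}\right)^{3/2}.$$
The same argument for $1/f$ bounds $\log|f|$ from below.
\hfill$\Box$
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em Let $f$ be a non-constant meromorphic function in
$\C$ whose zeros, poles and $1$-points are all real, and let
$f^*(z)=\overline{f(\overline{z})}$. Then
$$f(z)=e^{i(cz-b)}f^*(z)$$
for some real $b$ and $c$.}
\vspace{.1in}

{\em Proof of Lemma 2.} The functions $f$ and $f^*$ have the same zeros
and poles, with the same multiplicities, so $f/f^*=e^{iu}$ with an
entire function $u(z)=\sum u_nz^n$. As $|f/f^*|=1$ on $\R$, the
function $u$ is real on $\R$, and all $u_n$ are real. Thus for
$z=re^{i\theta}\in H$,
$$\log|f^*(z)|-\log|f(z)|=\Ima u(z)
=\sum_{n=1}^\infty u_nr^n\sin n\theta.$$
Lemma~1 applies to both $f$ and $f^*$, and
$|\sin n\theta|\leq n\sin\theta$ on $[0,\pi]$. So for $n\geq1$ and
$r\geq 1$,
$$\frac{\pi}{2}\,|u_n|\,r^n
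=\left|\int_0^\pi \Ima u(re^{i\theta})\sin n\theta\,d\theta\right|
\leq C'n\,r^{3/2}\int_0^\pi\frac{d\theta}{\sqrt{\sin\theta}},$$
where $C'$ depends only on $f$. The last integral is finite. Letting
$r\to\infty$, we get $u_n=0$ for all $n\geq 2$.
\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem 1.} We may suppose that $f$ is not constant and,
after composing it with a M\"obius transformation, that the three
values are $0,1,\infty$. Lemma~2, applied to $f$ and to $1-f$, gives
$$f=e^{iu}f^*,\qquad 1-f=e^{iv}(1-f^*),$$
where $u$ and $v$ are real polynomials of degree at most one.
Eliminating $f^*$, we find
$$\bigl(1-e^{i(v-u)}\bigr)f=1-e^{iv}.$$
If the factor in front of $f$ is not identically zero, division gives
(\ref{form}). If it is, then $e^{iv}\equiv 1$, so $f=f^*$ and
$f(\R)\subset\R\cup\{\infty\}$.
\hfill$\Box$
\vspace{.1in}

{\em Proof of the Corollary.} Choose $y_k\to+\infty$ so that $f(iy_k)$
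and $f(-iy_k)$ converge in the Riemann sphere, to $p$ and $q$
respectively. At least two of the four values differ from both $p$ and
$q$. By a M\"obius transformation we move these two to $0$ and
$\infty$, and a third one to $1$. Now $p,q\in\C\setminus\{0\}$, and
Lemma~2 gives
$$e^{-cy_k}=\frac{|f(iy_k)|}{|f(-iy_k)|}\to\frac{|p|}{|q|}
\in(0,\infty).$$
Therefore $c=0$, which means that $e^{ib/2}f$ is a real function. So
$f(\R)$ lies on a circle through $0$ and $\infty$.
\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem 2} (after \cite{BE} and \cite[no.~46]{F}).
Repelling periodic points are dense in $J$, so the given open subset
contains one, say $p$. Let $R$ be an iterate of the rational function
which fixes $p$. We may assume that $p\neq\infty$, and we put
$\lambda=R'(p)$. By Poincar\'e's theorem there is a function $P$,
meromorphic in $\C$, such that
$$P(\lambda z)=R(P(z)),\qquad P(0)=p,\qquad P'(0)=1.$$
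Let $\alpha$ be the angle of the tangent to the curve at $p$. Suppose
that $z\neq 0$ and $P(z)\in J$. Since $J$ is completely invariant, the
points $P(\lambda^{-n}z)=p+\lambda^{-n}z(1+o(1))$ belong to $J$, and
hence to the curve when $n$ is large. Thus
$$\arg z-n\arg\lambda\to\alpha\pmod{\pi}.$$
Subtracting consecutive terms shows that $\lambda$ is real, and then
$\arg z\equiv\alpha\pmod{\pi}$. So $P^{-1}(J)\subset e^{i\alpha}\R$.

As $J$ is infinite, the Corollary applies to $P(e^{i\alpha}z)$ and
yields a circle containing $J\cap P(\C)$. By Picard's theorem this
circle misses at most two points of $J$. Since $J$ has no isolated
points, it misses none.
\hfill$\Box$

\end{document}
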